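\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[top=1.25in, bottom=1.25in, left=1in, right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\WRank}{\mathrm{WRank}}
\newcommand{\Gram}{\mathrm{Gram}}
\newcommand{\Ort}{\mathrm{O}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sz}{\mathsf{z}}

\title{A short proof of the sum-of-squares degree bound\\ for the Weak Rank Principle}
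\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\bm A$ be a real $n\times n$ matrix of rank greater than $r$, and let $\sX,\sY$ be $n\times r$ matrices of variables.
Kunisky and Yu recently showed that the least degree of a sum-of-squares (SoS) refutation of $\sX\sY^\top=\bm A$ is $2r+2$.
We give a shorter, self-contained proof.
Averaging over the orthogonal group turns a refutation of degree $2r+1$ into an identity of degree $r$ in the entries of a Gram matrix, and an identity of such low degree cannot detect that this matrix has rank at most $r$.
Applied twice, this observation replaces both technical propositions of the original proof, including its appeal to a primality theorem from commutative algebra.
The same argument gives the lower bound for every system that prescribes inner products between distinct vectors in $\bR^r$.
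\end{abstract}

\tableofcontents

\section{Introduction}

A product of an $n\times r$ matrix and an $r\times n$ matrix has rank at most $r$.
This fact, called the \emph{Weak Rank Principle}, says that the quadratic equations $\sX\sY^\top=\bm A$ are infeasible when $\bm A$ has rank greater than $r$.
A determinant certifies their infeasibility in degree $2r+2$.
The main theorem of Kunisky and Yu~\cite{KY26} is that the sum-of-squares (SoS) proof system cannot do any better.

Our purpose is to give a simpler proof of that theorem (Theorem~\ref{thm:WRank}).
The proof rests on one elementary lemma, whose underlying reason is that a monomial of degree at most $r$ involves at most $r$ variables.
The only other tool is the classical description of orthogonally invariant polynomials, for which we include a short proof.
The argument does not use the division of the variables into $\sX$ and $\sY$, so we present it for arbitrary systems of equations on the off-diagonal entries of a Gram matrix (Theorem~\ref{thm:Gram}).

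\subsection{Sum-of-Squares Proof System}

The proof system is due to Grigoriev and Vorobjov~\cite{GV02}.
We measure degree exactly as in~\cite{KY26}.

\begin{definition}[SoS Refutation]
For real polynomials $p_1,\dots,p_s$, an \emph{SoS refutation of degree at most $D$} of the equations $p_1=\dots=p_s=0$ consists of real polynomials $q_\alpha$ and $h_i$ with
\[
    -1=\sum_\alpha q_\alpha^2+\sum_{i=1}^s h_ip_i,
\]
where $\sum_\alpha q_\alpha^2$ and all of the products $h_ip_i$ have degree at most $D$.
\end{definition}

\noindent
The leading forms of real squares cannot cancel, so each $q_\alpha$ has degree at most $\lfloor D/2\rfloor$.

\subsection{Weak Rank Principle and Gram Systems}

As in~\cite{KY26}, matrices of indeterminates are set in sans serif and real matrices in bold.

\begin{definition}[Weak Rank Principle]
For $\bm A\in\bR^{n\times n}$, we write $\WRank_r^n(\bm A)$ for the system of $n^2$ equations $\sX\sY^\top=\bm A$ in the entries of two $n\times r$ matrices $\sX,\sY$.
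\end{definition}

\begin{definition}[Gram System]
Let $E\subseteq\{(i,j):1\le i<j\le m\}$, and let $\bm S\in\bR^{m\times m}$ be symmetric.
We write $\Gram_r(E,\bm S)$ for the system
\[
    (\sZ\sZ^\top)_{i,j}=\bm S_{i,j}\qquad\text{for all }(i,j)\in E
\]
in the entries of an $m\times r$ matrix $\sZ$.
\end{definition}

The first system is an instance of the second.
Indeed, take $m=2n$ and
\begin{equation}\label{eq:instance}
    \sZ=\begin{pmatrix}\sX\\ \sY\end{pmatrix},\qquad
    \bm S=\begin{pmatrix}\bm 0&\bm A\\ \bm A^\top&\bm 0\end{pmatrix},\qquad
    E=\{(i,n+j):i,j\in[n]\}.
\end{equation}

\subsection{Related Work}\label{sec:related}

Galesi, Grochow, Pitassi, and She~\cite{GGPS23} obtained a linear degree lower bound for the rank equations in Polynomial Calculus.
Garl\'{\i}k, Gryaznov, Ren, and Tzameret~\cite{GGRT26} studied several encodings of the principle over $\mathbb F_2$ and derived size lower bounds for them.

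For SoS over the reals, the only earlier proof we know is that of Kunisky and Yu~\cite{KY26}.
After reducing to $\bm A=\bm I_n$, they establish two separate results about the locus where $\sX\sY^\top=\bm 0$ and the ranks of the factors have bounded sum.
Their Proposition~4.1 shows that the leading form of the sum of squares vanishes on this locus, using an explicit linear functional and a block decomposition adapted to each point.
Their Proposition~4.2 shows that low-degree polynomials vanishing there lie in the ideal generated by the entries of $\sX\sY^\top$.
It uses a decomposition by row degrees, a rational parametrization, and a primality theorem of Conca and Welker~\cite{CW19}.
We use none of these steps.
We do keep two ideas from~\cite{KY26}: the determinantal upper bound, and the plan of reaching a contradiction by lowering the degrees of the squares in a minimal refutation.

Our ingredients have classical sources.
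Averaging SoS certificates over a symmetry group is standard~\cite{GP04}, and evaluating the result at a value that no actual point attains is familiar from the knapsack lower bound~\cite{Gri01,LPWY16}.
Lemma~\ref{lem:key} is a real instance of the fact that the $r$th secant variety of a nondegenerate variety has no equations of degree at most $r$ (see, e.g.,~\cite{LM04}).
Adjoining auxiliary vectors to turn a polynomial into an invariant, as we do in Proposition~\ref{prop:ideal}, is in the spirit of the classical treatment of covariants~\cite{Wey39}.
Conca and Welker~\cite{CW19} also use invariant theory to transfer properties from ideals generated by inner products to ideals in the entries of a symmetric matrix.
Our Proposition~\ref{prop:ideal} transfers information in the opposite direction, in low degree.

\subsection{AI Acknowledgement}

This paper was written by an AI system, Claude, which also devised the proof, apart from the ideas attributed to others in the text.

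\section{Main Results}

\subsection{Complexity of the Weak Rank Principle and Gram Systems}

The following is the theorem that we reprove.

\begin{theorem}[{\cite[Theorem~2.1]{KY26}}]\label{thm:WRank}
Let $n>r\ge1$, and let $\bm A\in\bR^{n\times n}$ have rank at least $r+1$.
Then $\WRank_r^n(\bm A)$ has an SoS refutation of degree $2r+2$, and it has none of degree at most $2r+1$.
\end{theorem}

\noindent
By~\eqref{eq:instance}, its lower bound is a special case of the next statement.

\begin{theorem}\label{thm:Gram}
For all $m,r\ge1$ and all choices of $E$ and $\bm S$, the system $\Gram_r(E,\bm S)$ has no SoS refutation of degree at most $2r+1$.
\end{theorem}

\begin{remark}
It is essential that $E$ contains no diagonal positions, since $\sZ\sZ^\top=\bm I_m$ has a refutation of degree $4$ whenever $m>r$~\cite[Theorem~2.2]{KY26}.
Our argument uses this restriction only in the proof of Lemma~\ref{lem:key}.
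\end{remark}

\subsection{Proof Overview of Theorem~\ref{thm:WRank}}

If $f(\sZ)$ has degree at most $2r+1$, then its average over rotations of the rows of $\sZ$ equals $\Phi_f(\sZ\sZ^\top)$ for a polynomial $\Phi_f$ of degree at most $r$.
Lemma~\ref{lem:key} shows that $\Phi_f$ is unique.
Averaging a refutation therefore gives an identity that holds at \emph{every} symmetric matrix, whatever its rank.

We evaluate this identity along lines on which the entries in $E$ have their prescribed values.
The leading coefficient along such a line shows that the leading form of each $q_\alpha$ vanishes on the real solutions of the homogeneous equations $(\sZ\sZ^\top)_{i,j}=0$, $(i,j)\in E$.
A second application of Lemma~\ref{lem:key} shows that these leading forms are combinations of the left-hand sides of those equations.
They can then be removed, which lowers the degrees of the squares.

\section{Notations}

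We fix $r\ge1$ throughout.
The degree-$d$ homogeneous part of a polynomial $f$ is $f^{[d]}$, and the zero polynomial has degree $-\infty$.
The matrix $\sZ$ is $m\times r$, and $\sG$ is a symmetric $m\times m$ matrix of indeterminates.
For a set $E$ of off-diagonal positions as above, put
\[
    \calZ_E=\{\bm Z\in\bR^{m\times r}:(\bm Z\bm Z^\top)_{i,j}=0\text{ for all }(i,j)\in E\}.
\]
This set is preserved by $\bm Z\mapsto\bm Z\bm O$ for every $\bm O$ in the orthogonal group $\Ort(r)$.
We write $\bE_{\bm O}$ for the expectation over a Haar-distributed $\bm O\in\Ort(r)$.
Haar measure has full support, so a continuous nonnegative function on $\Ort(r)$ with mean zero is identically zero.

\section{SoS Complexity of $\WRank$: Proof of Theorem~\ref{thm:WRank}}

\subsection{Upper Bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:WRank}]
Let $\bm B$ be an invertible $(r+1)\times(r+1)$ submatrix of $\bm A$, and let $\sM$ be the submatrix of $\sX\sY^\top$ in the same position.
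Then $\det\sM=0$, because $\sM$ factors through dimension $r$.
For a matrix $\sT$ of indeterminates, $\det(\bm B+\sT)-\det\bm B$ has degree $r+1$ and no constant term.
It therefore equals $\sum_{i,j}H_{i,j}(\sT)\,\sT_{i,j}$ with $\deg H_{i,j}\le r$.
Substituting $\sT=\sM-\bm B$ and dividing by $\det\bm B$ gives
\[
    -1=\sum_{i,j}\frac{H_{i,j}(\sM-\bm B)}{\det\bm B}\,(\sM_{i,j}-\bm B_{i,j}),
\]
a refutation in which every term has degree at most $2r+2$.
\end{proof}

\subsection{Auxiliary Results}

We use the first fundamental theorem for the orthogonal group~\cite[Theorem~2.9.A]{Wey39}.
Appendix~\ref{app:FFT} contains a proof.

\begin{theorem}[Weyl]\label{thm:FFT}
If $f\in\bR[\sZ]$ satisfies $f(\sZ\bm O)=f(\sZ)$ for all $\bm O\in\Ort(r)$, then $f(\sZ)=\Phi(\sZ\sZ^\top)$ for some $\Phi\in\bR[\sG]$ with $\deg\Phi\le\frac12\deg f$.
\end{theorem}

The next lemma is the heart of the proof.

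\begin{lemma}\label{lem:key}
Suppose that $\Phi\in\bR[\sG]$ has degree at most $r$ and that $\Phi(\bm Z\bm Z^\top)=0$ for all $\bm Z\in\calZ_E$.
Then every monomial of $\Phi$ contains a variable $\sG_{i,j}$ with $(i,j)\in E$.
In particular, if $E=\emptyset$, then $\Phi=0$.
\end{lemma}

\begin{proof}
Let $\calV$ be the space of real symmetric matrices that are zero in the positions of $E$.
We must show that $\Phi$ vanishes on $\calV$.
Let $\bm v_1,\dots,\bm v_N$ be the standard basis vectors $\bm e_i\in\bR^m$ together with the sums $\bm e_i+\bm e_j$ for $i<j$ and $(i,j)\notin E$.
The matrices $\bm v_k\bm v_k^\top$ form a basis of $\calV$, so it suffices to show that
\[
    \phi(t_1,\dots,t_N)=\Phi\Big(\sum_{k=1}^N t_k\bm v_k\bm v_k^\top\Big)
\]
is the zero polynomial.

Let $K\subseteq[N]$ have size at most $r$, and let $t$ be nonnegative and supported on $K$.
Then $\sum_k t_k\bm v_k\bm v_k^\top=\bm Z\bm Z^\top$, where $\bm Z$ has the columns $\sqrt{t_k}\,\bm v_k$ for $k\in K$, padded with zero columns.
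Since $\bm Z\bm Z^\top\in\calV$, we have $\bm Z\in\calZ_E$, and so $\phi(t)=0$.
A polynomial that vanishes on an orthant is zero, so $\phi$ has no monomial whose variables all have indices in $K$.
But $\deg\phi\le r$, so every monomial of $\phi$ would be of this form for some such $K$.
Hence $\phi=0$.
\end{proof}

Now let $f\in\bR[\sZ]$ have degree at most $2r+1$.
The average $\bE_{\bm O}f(\sZ\bm O)$ is invariant, so Theorem~\ref{thm:FFT} gives $\Phi_f\in\bR[\sG]$ with
\begin{equation}\label{eq:lift}
    \Phi_f(\sZ\sZ^\top)=\bE_{\bm O}\,f(\sZ\bm O),\qquad \deg\Phi_f\le\lfloor\tfrac12\deg f\rfloor\le r.
\end{equation}
By Lemma~\ref{lem:key} with $E=\emptyset$, no other polynomial of degree at most $r$ satisfies this identity.
It follows that $f\mapsto\Phi_f$ is linear and fixes constants, and that
\begin{equation}\label{eq:module}
    \Phi_{h\cdot(\sZ\sZ^\top)_{i,j}}=\Phi_h\cdot\sG_{i,j}\qquad\text{whenever }\deg h\le2r-1.
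\end{equation}
Indeed, the right-hand side has degree at most $r$, and it satisfies the identity defining the left-hand side because $\sZ\sZ^\top$ is invariant.

The second application of Lemma~\ref{lem:key} is a real Nullstellensatz in low degree.

\begin{proposition}\label{prop:ideal}
If $f\in\bR[\sZ]$ is homogeneous of degree $d\le r$ and vanishes on $\calZ_E$, then
\[
    f=\sum_{(i,j)\in E}c_{i,j}\cdot(\sZ\sZ^\top)_{i,j}
\]
for some $c_{i,j}\in\bR[\sZ]$ of degree at most $d-2$.
\end{proposition}

\begin{proof}
The functions on $\Ort(r)$ given by polynomials of degree at most $r$ in the matrix entries form a finite-dimensional space with inner product $\bE_{\bm O}[p(\bm O)p'(\bm O)]$.
Evaluation at $\bm I_r$ is a linear functional on this space, so it is the inner product with some polynomial $\kappa$ of degree at most $r$.
Applying this to $\bm O\mapsto f(\bm Z\bm O)$ for each real $\bm Z$ gives
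\begin{equation}\label{eq:reproduce}
    \bE_{\bm O}\big[f(\sZ\bm O)\,\kappa(\bm O)\big]=f(\sZ).
\end{equation}

Let $\widehat\sZ$ be the $(m+r)\times r$ matrix obtained by placing an $r\times r$ matrix $\sU$ of new indeterminates below $\sZ$.
The polynomial $F(\widehat\sZ)=f(\sZ)\kappa(\sU)$ has degree at most $2r$, so~\eqref{eq:lift}, with $m+r$ rows, gives $\Phi_F$ of degree at most $r$ with
\[
    \Phi_F(\widehat\sZ\widehat\sZ^\top)=\bE_{\bm O}\big[f(\sZ\bm O)\,\kappa(\sU\bm O)\big].
\]
The right-hand side is zero whenever $\sZ$ takes a value in $\calZ_E$, whatever the value of $\sU$.
Thus Lemma~\ref{lem:key} applies, with $m+r$ rows and the same set $E$, and yields $\Phi_F=\sum_{(i,j)\in E}C_{i,j}\,\sG_{i,j}$ for some polynomials $C_{i,j}$.
Substitute $\sG=\widehat\sZ\widehat\sZ^\top$ and then $\sU=\bm I_r$.
By~\eqref{eq:reproduce}, we obtain $f=\sum_{(i,j)\in E}c_{i,j}\cdot(\sZ\sZ^\top)_{i,j}$ with $c_{i,j}\in\bR[\sZ]$.
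Since $f$ is homogeneous of degree $d$, we may keep only the part of degree $d-2$ of each $c_{i,j}$.
\end{proof}

\subsection{Lower Bound}

We now prove Theorem~\ref{thm:Gram}, which by~\eqref{eq:instance} completes the proof of Theorem~\ref{thm:WRank}.

\begin{proof}[Proof of Theorem~\ref{thm:Gram}]
Write $p_{i,j}=(\sZ\sZ^\top)_{i,j}-\bm S_{i,j}$, and suppose that there is a refutation
\begin{equation}\label{eq:refutation}
    -1=g+\sum_{(i,j)\in E}h_{i,j}\,p_{i,j},\qquad g=\sum_\alpha q_\alpha^2,
\end{equation}
with $\deg h_{i,j}\le2r-1$ and $\deg q_\alpha\le d$, where $0\le d\le r$.
Choose one with $d$ as small as possible.
Applying $f\mapsto\Phi_f$ and using~\eqref{eq:module}, we get the identity
\[
    -1=\Phi_g+\sum_{(i,j)\in E}\Phi_{h_{i,j}}\cdot(\sG_{i,j}-\bm S_{i,j})
\]
in $\bR[\sG]$.
For $\bm Z\in\calZ_E$ and $t\in\bR$, the matrix $\bm S+t\bm Z\bm Z^\top$ agrees with $\bm S$ on $E$, so
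\begin{equation}\label{eq:line}
    \Phi_g(\bm S+t\bm Z\bm Z^\top)=-1.
\end{equation}
If $d=0$, then $\Phi_g=g$ is a nonnegative constant, contradicting~\eqref{eq:line} at $\bm Z=\bm 0$.
So $d\ge1$.

As $\deg\Phi_g\le d$, the coefficient of $t^d$ on the left of~\eqref{eq:line} is $(\Phi_g)^{[d]}(\bm Z\bm Z^\top)$, and it must be zero.
Taking the parts of degree $2d$ in~\eqref{eq:lift} therefore gives
\[
    0=(\Phi_g)^{[d]}(\bm Z\bm Z^\top)=\bE_{\bm O}\,g^{[2d]}(\bm Z\bm O)=\bE_{\bm O}\sum_\alpha q_\alpha^{[d]}(\bm Z\bm O)^2 .
\]
The last integrand is continuous and nonnegative, so it vanishes at $\bm O=\bm I_r$.
Thus each $q_\alpha^{[d]}$ vanishes on $\calZ_E$, and Proposition~\ref{prop:ideal} gives $q_\alpha^{[d]}=\sum_{(i,j)\in E}c_{\alpha,i,j}\cdot(\sZ\sZ^\top)_{i,j}$ with $\deg c_{\alpha,i,j}\le d-2$.

We finish with the degree reduction of~\cite{KY26}.
The polynomial $\widehat q_\alpha=q_\alpha-\sum_{(i,j)\in E}c_{\alpha,i,j}\,p_{i,j}$ has degree at most $d-1$, and
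\[
    q_\alpha^2=\widehat q_\alpha^{\,2}+\sum_{(i,j)\in E}(q_\alpha+\widehat q_\alpha)\,c_{\alpha,i,j}\,p_{i,j},
\]
where each multiplier of $p_{i,j}$ has degree at most $2d-2\le2r-1$.
Substituting this into~\eqref{eq:refutation} produces a refutation of the same form with $d-1$ in place of $d$, a contradiction.
\end{proof}

\appendix

\section{Orthogonal Invariants: Proof of Theorem~\ref{thm:FFT}}\label{app:FFT}

We include this proof only to keep the paper self-contained.
The idea of comparing with a Gaussian matrix comes from~\cite[Appendix~A]{KMW24}.

\begin{proof}
The homogeneous parts of an invariant polynomial are invariant, so assume that $f$ is homogeneous of degree $k\ge1$.
Writing $\sz_1,\dots,\sz_m$ for the rows of $\sZ$, we can express $f$ as a sum of terms $\langle\bm T,\sz_{i_1}\otimes\dots\otimes\sz_{i_k}\rangle$ with $\bm T\in(\bR^r)^{\otimes k}$.
Since $f(\sZ)=\bE_{\bm O}f(\sZ\bm O)$, we may replace each $\bm T$ by $\bE_{\bm O}\bm O^{\otimes k}\bm T$.
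So we may assume that each $\bm T$ is invariant, meaning that $\bm O^{\otimes k}\bm T=\bm T$ for all $\bm O\in\Ort(r)$.

For a perfect matching $\pi$ of $[k]$, let $\bm\delta_\pi$ be the invariant tensor defined by
\[
    \langle\bm\delta_\pi,\bm u_1\otimes\dots\otimes\bm u_k\rangle=\prod_{\{a,b\}\in\pi}\langle\bm u_a,\bm u_b\rangle .
\]
A term with $\bm T=\bm\delta_\pi$ is a product of $k/2$ entries of $\sZ\sZ^\top$.
It therefore suffices to show that the $\bm\delta_\pi$ span the invariant tensors, that is, that an invariant $\bm T$ orthogonal to all of them is zero.

Let $\bm W$ be an $r\times r$ matrix of independent standard Gaussians.
Wick's formula states that $\bE\,\bm W^{\otimes k}=\sum_\pi\bm\delta_\pi\bm\delta_\pi^\top$ (an empty sum when $k$ is odd), so $\bE\langle\bm T,\bm W^{\otimes k}\bm T\rangle=0$.
Almost surely $\bm W$ has a polar decomposition $\bm W=\bm P\bm Q$ with $\bm P$ positive definite and $\bm Q$ orthogonal.
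Then $\langle\bm T,\bm W^{\otimes k}\bm T\rangle=\langle\bm T,\bm P^{\otimes k}\bm T\rangle$, which is positive unless $\bm T=\bm 0$.
Hence $\bm T=\bm 0$.
\end{proof}

\end{document}
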